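\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\St}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Diffeo}{\mathrm{Diffeo}}
\newcommand{\eop}{\hfill$\square$\medskip}
\newtheorem{Theorem}{THEOREM}
\newtheorem{Proposition}{PROPOSITION}
\newtheorem{Lemma}{LEMMA}

\title{Classification of Star Products on $\R^2$\\ by a Trace Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that star products on $\R^2$ are classified by formal
Poisson structures. A coordinate-free condition on commutators determines the
quantization up to equivalence.
\end{abstract}

Star products were introduced in \cite{BFFLS}. Tamarkin \cite{T1} showed that
on the plane their equivalence classes correspond to those of formal Poisson
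structures. His quantization depends on a pair of polarizations, and the hard
part is to remove this dependence. For that he varies the polarizations, inverts
the Poisson structure, compares Berezin curvatures, eliminates the resulting
poles, and passes from vector fields to diffeomorphisms. The other proofs known
to us go through the formality theorem \cite{Kon,T2}. Here we characterize the
quantization by a condition in which no coordinates occur, and none of these
steps is needed. The only result we quote is the computation of the differential
Hochschild cohomology of the algebra of functions. At the end we also recover
Tamarkin's polarized formula.

Let $A=C^\infty(\R^2)$, and let $\Omega^i$ be the space of $i$-forms. Denote by
$\St$ the set of star products, that is, associative products
$m(f,g)=fg+\sum_{k\ge1}h^km_k(f,g)$ on $A[[h]]$ with bidifferential $m_k$.
Denote by $\PP$ the set of formal Poisson structures
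$\Psi=\sum_{k\ge0}h^k\Psi_k=\phi\,\partial_x\wedge\partial_y$, $\phi\in A[[h]]$.
We regard $\Psi$ as the $A[[h]]$-linear map $\Omega^2[[h]]\to A[[h]]$ taking
$dx\wedge dy$ to $\phi$, and we put $\pi=h\Psi$.

Let $\D$ be the group of series $1+hD_1+h^2D_2+\cdots$ of differential
operators. The group $\D\rtimes\Diffeo(\R^2)$ acts on $\St$, and the group
$\G=\exp(h\Vect[[h]])\rtimes\Diffeo(\R^2)$ acts on $\PP$:
\[
m^U(f,g)=U^{-1}m(Uf,Ug),\qquad \Psi^G=G^{-1}\Psi G .
\]
In both cases $\equiv$ means lying in the same orbit.

\begin{Theorem}\label{main}
There are maps $q:\PP\to\St$ and $p:\St\to\PP$, given in each order in $h$ by
differential expressions in the coefficients of their arguments, which preserve
$\equiv$ and satisfy $qp(m)\equiv m$, $pq(\Psi)\equiv\Psi$. The commutator of
$f$ and $g$ in $q(\Psi)$ is $h\Psi(df\wedge dg)+O(h^2)$.
\end{Theorem}

A \emph{cochain} is a polydifferential operator on $A$ with values in functions
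or in forms. It is \emph{normalized} if it vanishes whenever one of its
arguments is constant. For $\Omega^2$-valued cochains, or series of them, we
write $E\sim E'$ if $E-E'=d\circ\beta$, where $\beta$ is $\Omega^1$-valued and
\emph{normalized}. Put $B^-(f,g)=B(f,g)-B(g,f)$ and
\[
\mu(f,g)=f_xg_y\,dx\wedge dy,\qquad\text{so that}\quad \mu^-(f,g)=df\wedge dg .
\]

Given $\Psi$ and a series $B=\sum_{k\ge0}h^kB_k$ of normalized
$\Omega^2$-valued 2-cochains, define a product $m_{\Psi,B}$ by
\[
f*g=fg+\pi B(f,g).
\]
Then $(f*g)*u-f*(g*u)=\pi R(f,g,u)$, where
\begin{equation}\label{R}
R(f,g,u)=B(f,g)u+B(f*g,u)-fB(g,u)-B(f,g*u).
\end{equation}
We call $B$ \emph{adapted} to $\Psi$ if
\begin{equation}\label{adapted}
R=0\qquad\text{and}\qquad B^-(f,g)\sim df\wedge dg .
\end{equation}
In this case $m_{\Psi,B}$ is a star product. We shall show that an adapted
series exists and that its star product is unique up to equivalence.
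Theorem \ref{main} follows from these two facts by successive approximation.

\begin{Theorem}\label{exist}
Every $\Psi\in\PP$ has an adapted series $B(\Psi)$ such that $B_0=\mu$ and the
coefficients of $B_k$ are universal polynomials in $\Psi_0,\dots,\Psi_{k-1}$ and
their derivatives.
\end{Theorem}

{\bf Remark 1.} The idea of making $f*g-fg$ divisible by $\Psi$ is Tamarkin's
\cite[Remark 1]{T1}, and his proof also uses the form $\Psi^{-1}$ modulo exact
terms. When $\phi$ is invertible, the second condition in (\ref{adapted})
implies that $\mathrm{tr}f=\int f\phi^{-1}dx\wedge dy$ is a trace, normalized by
the rule $\mathrm{tr}(f*g-g*f)=h\int df\wedge dg$ whenever the supports of $df$
and $dg$ have compact intersection. This is an analogue of the Helton--Howe
formula \cite{HH}. Star products with a prescribed trace, and the role of cyclic
cocycles in constructing them, go back to \cite{CFS}; see also \cite{FS}, and
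\cite{Kar} for normalized traces. The point of (\ref{adapted}) is that it makes
sense however $\phi$ vanishes.

\medskip
Three lemmas precede the proof. Let $b$ be the Hochschild differential. In low
degrees,
\begin{align*}
bD(f,g)&=fD(g)-D(fg)+D(f)g,\\
bC(f,g,u)&=fC(g,u)-C(fg,u)+C(f,gu)-C(f,g)u .
\end{align*}
Thus $bD$ is symmetric, and it vanishes exactly when $D$ is a derivation. We use
the differential Hochschild--Kostant--Rosenberg theorem \cite{Vey,GR}:
\emph{on $\R^n$, every function-valued $k$-cocycle is the sum of a $k$-vector
field and the coboundary of a cochain, which can be taken normalized if the
cocycle is normalized.} On the plane $\Omega^2\cong A$ and
$f_xg_y+f_yg_x=-b(\partial_x\partial_y)(f,g)$. Hence, for values in either $A$
or $\Omega^2$,
\begin{equation}\label{HKR}
\text{every 3-cocycle is }bC,\qquad
\text{every 2-cocycle is }c\mu+bD\quad(c\in A).
\end{equation}
The operator $b$ preserves the total number of derivatives in a term, and acts
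on the coefficients of a cochain by a constant matrix. We therefore fix $C$, $c$
and $D$ as constant linear expressions in the coefficients of the cocycle.

\begin{Lemma}\label{cancel}
Let $Z(\Psi)\in\Omega^2[[h]]$ depend, in each order in $h$, polynomially on the
$\Psi_j$ and their derivatives. If $\pi Z(\Psi)=0$ for all $\Psi$, then
$Z(\Psi)=0$ for all $\Psi$.
\end{Lemma}
{\em Proof.} Replace $\phi$ by $\phi+t$, $t\in\R$. At a given point this series
is invertible for all $t$ but one. For these $t$ the form $Z$ vanishes at the
point, and by continuity it vanishes there for $t=0$. \eop

\begin{Lemma}\label{test}
If $c\in A$ and $c\,df\wedge dg\sim0$, then $c=0$.
\end{Lemma}
{\em Proof.} Take $f=f(x)$ and $g=g(y)$ with arbitrary compactly supported
$f',g'$. For normalized $\beta$ the form $\beta(f,g)$ has compact support. By
Stokes' formula $\int c\,f'g'\,dx\wedge dy=0$. \eop

\begin{Lemma}\label{cyclic}
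Let $E$ be a skew-symmetric normalized $\Omega^2$-valued 2-cochain such that
\[
\int \bigl(E(fg,u)+E(gu,f)+E(uf,g)\bigr)=0
\]
for all compactly supported $f,g,u$. Then $E(f,g)\sim c\,df\wedge dg$, where
$c\in A$ is obtained from the coefficients of $E$ by linear differential
operators with constant coefficients.
\end{Lemma}
{\em Proof.} Integrate by parts until a single derivative is left on $f$. The
discarded terms have normalized primitives, so $E(f,g)\sim df\wedge e(g)$, where
$e:A\to\Omega^1$ is a differential operator and $e(1)=0$. For compactly
supported $f$ we get $\int E(f,g)=-\int f\,d(e(g))$. The hypothesis reads
$\int E(f,gu)=\int E(fg,u)+\int E(fu,g)$, so $d\circ e$ is a derivation. In
particular it has order at most one.

Write $e=e_1\,dx+e_2\,dy$, and write each $e_i$ with the derivatives to the left
of the coefficients. Replacing $\partial_x,\partial_y$ by $\xi,\eta$ gives
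polynomials $\sigma_i\in A[\xi,\eta]$, and $\xi\sigma_2-\eta\sigma_1$ has degree
at most one. Hence $\sigma_1=a_1+\xi\sigma$ and $\sigma_2=a_2+\eta\sigma$ with
$a_i\in A$, $\sigma\in A[\xi,\eta]$. In other words $e(g)=g\alpha+d(s(g))$ for a
1-form $\alpha$ and a differential operator $s$. Put $c=s(1)$. Since $e(1)=0$,
we have $\alpha=-dc$, and therefore
\[
df\wedge e(g)=c\,df\wedge dg-d\bigl((s(g)-cg)\,df\bigr).
\]
The cochain $(s(g)-cg)\,df$ is normalized. \eop

{\em Proof of Theorem \ref{exist}.} For arbitrary $\Psi$ and $B$ there are two
identities:
\begin{gather}
\begin{split}
R(f*g,u,v)&-R(f,g*u,v)+R(f,g,u*v)\\
={}&fR(g,u,v)+R(f,g,u)v\\
&+B(f,\pi R(g,u,v))+B(\pi R(f,g,u),v),
\end{split}\label{pent}\\
\sum_{\rm cyclic}R(f,g,u)=\sum_{\rm cyclic}B^-(f*g,u).\label{cyc}
\end{gather}
The second is immediate from (\ref{R}). Applying $\pi$ to the first gives
\[
a(f*g,u,v)-a(f,g*u,v)+a(f,g,u*v)=f*a(g,u,v)+a(f,g,u)*v
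\]
for the associator $a=\pi R$. This holds for every bilinear product, so
(\ref{pent}) follows from Lemma \ref{cancel}. Note also that
\begin{equation}\label{lin}
\text{adding $h^kC$ to $B$ changes $R$ by $-h^k\,bC+O(h^{k+1})$.}
\end{equation}

We proceed order by order, as in \cite{Ger}. The series $B=\mu$ satisfies
(\ref{adapted}) modulo $h$. Suppose that $B=\sum_{j<k}h^jB_j$ satisfies it
modulo $h^k$, $k\ge1$. Then $R=h^kT+O(h^{k+1})$, where $T$ is the normalized
cochain
\begin{equation}\label{T}
T(f,g,u)=\sum_{i+j+l=k-1}
\bigl(B_i(\Psi_lB_j(f,g),u)-B_i(f,\Psi_lB_j(g,u))\bigr).
\end{equation}
The coefficient of $h^k$ in (\ref{pent}) says that $bT=0$. By (\ref{HKR}),
$T=bC$ with $C$ normalized, and for the series $B+h^kC$ we have $R=O(h^{k+1})$.

Integrate (\ref{cyc}) for this series, with compactly supported $f,g,u$. The
cochains $B_j^-$, $j<k$, integrate to zero on compactly supported arguments.
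So the coefficient of $h^k$ shows that $E=C^-$ satisfies the hypothesis of
Lemma \ref{cyclic}, and $C^-\sim c\mu^-$. Put $B_k=C-c\mu$. Then $bB_k=T$ and
$B_k^-\sim0$, which gives (\ref{adapted}) modulo $h^{k+1}$.

Finally, $B_k$ is obtained from (\ref{T}) by a linear differential expression
with constant coefficients, the same for all $k$. This gives the stated
dependence on $\Psi$. \eop

Put $q(\Psi)=m_{\Psi,B(\Psi)}$. Its commutator is as stated in
Theorem \ref{main}. If $\Psi'=\Psi+O(h^k)$, then $B(\Psi')=B(\Psi)+O(h^{k+1})$,
and so
\begin{equation}\label{tri}
q(\Psi')-q(\Psi)=h^{k+1}(\Psi'_k-\Psi_k)\mu+O(h^{k+2}).
\end{equation}
We shall also use that, for any star product $m$ and $k\ge1$,
\begin{equation}\label{gauge}
m^U=m+h^k\,bD+O(h^{k+1})\qquad\text{if }U=1+h^kD+O(h^{k+1}).
\end{equation}

\begin{Proposition}\label{onto}
There is a map $p:\St\to\PP$, given by differential expressions, such that
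$qp(m)\equiv m$.
\end{Proposition}
{\em Proof.} Start with $U=1$, $\Psi=0$, $k=0$. Suppose that
$m^U-q(\Psi)=O(h^{k+1})$. Both products are associative, so the coefficient of
$h^{k+1}$ in their difference is a cocycle. By (\ref{HKR}) it equals
$\chi\mu+bD$ with $\chi$ a bivector field. Replace $\Psi$ by $\Psi+h^k\chi$ and
$U$ by $U(1-h^{k+1}D)$. By (\ref{tri}) and (\ref{gauge}) the difference becomes
$O(h^{k+2})$. In the $h$-adic limit $m^U=q(\Psi)$, and we put $p(m)=\Psi$. Each
step is a differential expression in the coefficients of $m$. \eop

We turn to the equivalence relations. They are controlled by the following
uniqueness statement.

\begin{Theorem}\label{unique}
Let $B$ and $B'$ be adapted to the same $\Psi$, and let $B'=B+O(h^k)$, $k\ge0$.
Then $m_{\Psi,B'}=(m_{\Psi,B})^V$ for some $V\in\D$ with $V=1+O(h^{k+1})$.
\end{Theorem}

{\em Deduction of Theorem \ref{main}.} An element $G\in\G$ acts on forms,
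commutes with $d$ and with products, and fixes constants. So if $B$ is adapted
to $\Psi$, then $B^G(f,g)=G^{-1}B(Gf,Gg)$ is adapted to $\Psi^G$, and its star
product is $(m_{\Psi,B})^G$. Theorem \ref{unique}, applied to $B(\Psi^G)$ and
$B(\Psi)^G$, gives
\begin{equation}\label{equiv}
q(\Psi)^G=q(\Psi^G)^V,\qquad V\in\D .
\end{equation}
Hence $\Psi\equiv\Psi'$ implies $q(\Psi)\equiv q(\Psi')$. If $G=\exp(h^kX)$ with
$X$ a vector field, both series equal $B(\Psi)$ modulo $h^k$, so we can take
$V=1+O(h^{k+1})$.

Conversely, let $q(\Psi)\equiv q(\Psi')$. Moving $\Psi$ by a diffeomorphism and
using (\ref{equiv}), we may assume that $q(\Psi')=q(\Psi)^U$ with $U\in\D$. Let
$U=1+h^kD+O(h^{k+1})$, $k\ge1$. By (\ref{gauge}),
\[
q(\Psi')-q(\Psi)=h^k\,bD+O(h^{k+1}).
\]
The cochain $bD$ is symmetric, while $\chi\mu$ is symmetric only for $\chi=0$.
So (\ref{tri}) shows first that $\Psi'=\Psi+O(h^k)$, and then that $bD=0$. Thus
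$D$ is a vector field. For $G=\exp(h^kD)$, (\ref{equiv}) gives
\[
q(\Psi')=q(\Psi^G)^{VG^{-1}U},\qquad VG^{-1}U=1+O(h^{k+1}).
\]
Repeat the argument with $\Psi^G$ and $k+1$. By the Campbell--Hausdorff formula
the product of the successive $G$'s converges in $\exp(h\Vect[[h]])$, and the
limit takes $\Psi$ to $\Psi'$.

Thus $\Psi\equiv\Psi'$ if and only if $q(\Psi)\equiv q(\Psi')$. By
Proposition \ref{onto}, $qpq(\Psi)\equiv q(\Psi)$, so $pq(\Psi)\equiv\Psi$.
Likewise $m\equiv m'$ gives $qp(m)\equiv qp(m')$, so $p(m)\equiv p(m')$. \eop

{\em Proof of Theorem \ref{unique}.} By (\ref{lin}), $B'_k-B_k$ is a cocycle.
Write it as $c\mu+b\Lambda$ with $\Lambda(1)=0$. Skew-symmetrizing and using
(\ref{adapted}), we get $c\,df\wedge dg\sim0$, so $c=0$ by Lemma \ref{test}.
Integration by parts gives $\Lambda(f)=df\wedge\alpha+d(\lambda(f))$, with
$\alpha$ a 1-form and $\lambda$ normalized. The first term is a derivation and
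does not affect $b\Lambda$, so we may assume $\Lambda=d\circ\lambda$.

Put $L=h^k\Lambda$, $U=1+\pi L$ and $W=(1+L\pi)^{-1}$. Then $U1=1$ and
$U^{-1}\pi=\pi W$. Since
$Uf\cdot Ug=U(fg)+\pi\bigl(bL(f,g)+(\pi Lf)\,Lg\bigr)$, we have
$(m_{\Psi,B})^U=m_{\Psi,\tilde B}$, where
\[
\tilde B(f,g)=W\bigl(B(Uf,Ug)+bL(f,g)+(\pi Lf)\,Lg\bigr).
\]
This series is normalized, and $\tilde B=B'+O(h^{k+1})$. Let us check that it is
adapted to $\Psi$.

Comparing associators gives $\pi\tilde R(f,g,u)=\pi WR(Uf,Ug,Uu)$. This holds
for arbitrary $\Psi$, $B$ and $L$, so Lemma \ref{cancel} allows us to cancel
$\pi$. Hence $\tilde R=0$.

The terms $bL(f,g)$ and $(\pi Lf)\,Lg$ are symmetric in $f,g$, the latter
because $\Omega^2$ has rank one. Also $W=1-h^kd\circ\lambda\pi W$. Therefore
\[
\tilde B^-(f,g)=WB^-(Uf,Ug)\sim B^-(Uf,Ug)\sim dUf\wedge dUg\sim df\wedge dg .
\]
The normalized primitive in the last step is $(Uf-f)\,dUg-(Ug-g)\,df$.

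Now repeat the argument with $\tilde B$ in place of $B$ and $k+1$ in place of
$k$. The product of the successive $U$'s converges to the required $V$. \eop

Theorem \ref{main} is now proved. It remains to show that $q$ can be taken to be
the particular map constructed in \cite{T1}. Identify $\Omega^2$ with $A$ by
means of $dx\wedge dy$. Call a cochain \emph{polarized} if it has the form
$C(f,g)=\sum_{i,j\ge1}c_{ij}\,\partial_x^if\,\partial_y^jg$. Such a cochain is
determined by the operator
$\widehat C=\sum c_{ij}\,\partial_x^{i-1}\partial_y^{j-1}$, and
$C(f(x),g(y))=\widehat C(f'g')$.

\begin{Proposition}\label{polar}
The series $B(\Psi)$ of Theorem \ref{exist} can be chosen polarized. Then, for
$\phi\in A$,
\begin{equation}\label{form}
q(\Psi)(f,g)=fg+h\phi f_xg_y+\sum_{k\ge1}h^{k+1}\phi B_k(f,g),\qquad
\widehat B_k=\partial_x\partial_y\circ N_k,
\end{equation}
where the coefficients of the differential operator $N_k$ are homogeneous
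polynomials of degree $k$ in $\phi$ and its derivatives. For a given $\phi$, no
other star product has the form (\ref{form}) with polarized $B_k$.
\end{Proposition}
{\em Proof.} We pass to symbols, which are polynomials in covectors $z_i$ with
coefficients in $A$. Then
\begin{align*}
b\Lambda(z_1,z_2)&=\Lambda(z_2)-\Lambda(z_1+z_2)+\Lambda(z_1),\\
bC(z_1,z_2,z_3)&=C(z_2,z_3)-C(z_1+z_2,z_3)+C(z_1,z_2+z_3)-C(z_1,z_2).
\end{align*}
Let $\xi,\xi'$ denote multiples of $dx$, and $\eta,\eta'$ multiples of $dy$.
Suppose that the $B_j$, $j<k$, are polarized. By (\ref{T}), $T=bC$ vanishes when
$z_1=\eta$ or $z_3=\xi$. So the restrictions of $C$ to the two axes are
2-cocycles in one variable, hence coboundaries $b\Lambda_1$, $b\Lambda_2$ of
normalized cochains. Subtract from $C$ the coboundary of
$\xi+\eta\mapsto\Lambda_1(\xi)+\Lambda_2(\eta)$, and then add the coboundary of
$\xi+\eta\mapsto C(\eta,\xi)$. After this
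\[
C(\xi,\xi')=C(\eta,\eta')=C(\eta,\xi)=0 .
\]
Now $bC(\eta,\eta',\xi)=0$ gives $C(\eta,z)=0$ for all $z$, and then
$bC(\eta,z_1,z_2)=0$ gives $C(z_1+\eta,z_2)=C(z_1,z_2)$. In the same way
$bC(\eta,\xi',\xi)=0$ and $bC(z_1,z_2,\xi)=0$ give $C(z_1,z_2+\xi)=C(z_1,z_2)$.
Thus $C$ is polarized, and it is still a constant linear expression in $T$. With
this $C$ in the proof of Theorem \ref{exist}, $B_k=C-c\mu$ is polarized.

Let $\phi\in A$ and $k\ge1$. By (\ref{T}), $B_k$ is homogeneous of degree $k$ in
$\phi$. We claim that the formal transpose $\widehat B_k^{\,t}$ kills every
function $a(x)$. The claim is local, so we may assume that $\phi$, and with it
the coefficients of $B_k$, have compact support. Take $f(x)$ and $g(y)$
compactly supported in their variables. Since $B_k^-\sim0$,
\[
0=\int B_k^-(f,ag)=\int a\,\widehat B_k(f'g')=\int \widehat B_k^{\,t}(a)\,f'g' .
\]
The claim follows, because $f'$ and $g'$ are arbitrary on any bounded interval.
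The same computation with $B_k^-(af,g)$ shows that $\widehat B_k^{\,t}$ kills
every $a(y)$. Hence it contains only mixed derivatives:
$\widehat B_k^{\,t}=N_k^t\circ\partial_x\partial_y$. Transposing gives
(\ref{form}).

If $C$ is a polarized cocycle, the equations
$bC(\xi,\xi',\eta)=bC(\xi,\eta,\eta')=0$ say that $C(\xi,\eta)$ is biadditive,
so $C=c\mu$. Therefore, if two star products of the form (\ref{form}) agree
below $h^{k+1}$, the operator $\phi\,\partial_x\partial_y\circ(N_k-N_k')$ has
order zero. This forces $N_k=N'_k$ where $\phi\ne0$, so the products agree in
order $h^{k+1}$ too. \eop

{\bf Remark 2.} Substitute $\phi=\sum_i v_i(x)w_i(y)$ in (\ref{form}). Each
monomial in the derivatives of $\phi$ becomes a sum of products of a monomial in
the derivatives of the $v_i$ and one in the derivatives of the $w_i$. In this
notation Proposition \ref{polar} is Theorem 1 of \cite{T1}. Since the same
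linear expression produces $B_k$ from (\ref{T}) for all $k$, the formula for
$\phi\in A[[h]]$ is obtained from (\ref{form}) by substitution. Finally, with
this choice $q$ is a bijection from $\PP$ onto the set of star products with
polarized $m_k$, as in \cite{T1}. It is injective by (\ref{tri}). It is
surjective because polarized cocycles are multiples of $\mu$, so that $D=0$ can
be used throughout the proof of Proposition \ref{onto}.

\end{document}
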